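# Energy decay and scattering for weakly dissipative wave equations: the Fresnel zone criterion

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

We consider the Cauchy problem
$$
u_{tt}-\Delta u+b(t,x)u_t=0,\qquad u(0,\cdot)=u_1,\quad u_t(0,\cdot)=u_2 \tag{0.1}
$$
on $\mathbb R^n$, $n\ge2$, with a coefficient $b\ge0$ which is at most of the scale invariant size $1/t$ or $1/|x|$. The energy $E(u;t)=\frac12\int(|u_t|^2+|\nabla u|^2)\,dx$ is non-increasing. The first questions about this model are whether the energy tends to zero and, if it does not, whether the surviving part is a free wave.

The classical answers compare $b$ with an isotropic function. K. Mochizuki [Moc76] obtained non-decay and scattering for $b\lesssim(1+|x|)^{-1-\delta}$. A. Matsumura [Mat77] obtained decay for $b\gtrsim(1+t+|x|)^{-1}$, $b_t\le0$. K. Mochizuki and H. Nakazawa [MN96] refined both conditions to the scale of iterated logarithms, and optimal rates for $b\simeq1/|x|$ are given in [ITY13]. For $b=b(t)$, J. Wirth [Wir04], [Wir07] showed by Fourier analysis that solutions behave like free waves divided by $\lambda(t)=\exp(\frac12\int_0^tb)$.

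For anisotropic coefficients, rays are used in [KNS04] and [Nis09] to exclude uniform decay rates. This does not decide whether each individual solution decays. We know of no earlier necessary and sufficient condition for decay, and of no completeness theorem, for long-range coefficients with general dependence on $x$.

This paper answers both questions without smallness, symmetry or any regularity in $x$. **Every finite energy solution is asymptotic to a free wave, possibly zero. The energy of every solution tends to zero if and only if**
$$
\tau(\omega):=\int_{|x|-x\cdot\omega\le1}\frac{b(|x|,x)}{|x|^{(n-1)/2}}\,dx=\infty\qquad\text{for almost every }\omega\in S^{n-1}. \tag{0.2}
$$
More precisely, the directions in which energy can escape are, up to a null set, those with $\tau(\omega)<\infty$. The domain of integration is a paraboloid, the Fresnel zone of the direction $\omega$, and it cannot be replaced by rays.

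The closest related criteria concern Schrödinger operators. R. Romanov [Rom06] showed in one dimension that a non-integrable dissipative potential destroys the absolutely continuous spectrum. In the self-adjoint case, S. Denisov and S. Kupin [DK10] gave a sufficient condition for such spectrum in terms of integrals along Brownian paths with drift. These paths have the same parabolic geometry as (0.2).

We work in physical space. A weighted energy confines the solution to a neighbourhood of the light cone and bounds a square function of it. We then test the equation against nonlinear functions of $u_t$, chosen so that the long-range term is controlled by the dissipated energy.

Asymptotic completeness is Theorem 1.4 and the criterion is Theorem 2.1. Theorem 2.4 extends the modified scattering of [Wir04] to smooth $x$-dependent coefficients below scaling. Theorem 3.1 shows that completeness and the criterion both fail for coefficients of size $|x|^{-1}\log^p|x|$, $p>2$.

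## 1 Representation of Solutions

The following coefficients are covered.

**Example 1.1.** Every measurable $b=b(x)$ with $0\le b\le C/(1+|x|)$.

**Example 1.2.** The coefficients of [Wir04], and $\mu/(1+t)$ for any $\mu>0$, multiplied by any bounded measurable function $c(x)\ge0$.

**Example 1.3.** Any of these multiplied by $2+\sin t$.

**Assumptions.** The coefficient is Borel measurable and satisfies

- **(A1)** $b\ge0$;
- **(A2)** $b(t,x)\le C/(1+\min(t,|x|))$;
- **(A3)** $b(\cdot,x)$ is Lipschitz for every $x$, and $|\partial_tb|\le Cb+C(1+t)^{-1-\delta}$ for some $\delta>0$.

Functions are real-valued except in Section 3. We write $S=S^{n-1}$ and
$$
x=r\omega,\quad s=t-r,\quad a=\tfrac{n-1}2,\quad L=\partial_t+\partial_r,\quad \underline L=\partial_t-\partial_r,\quad \Box=\partial_t^2-\Delta .
$$
Further, $\partial v=(v_t,\nabla v)$ and $\bar\nabla v=\nabla v+\omega v_t$, so that $|\bar\nabla v|^2=|Lv|^2+r^{-2}|\nabla_Sv|^2$.

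**Basic ideas, zones.** For large $Q$ we distinguish the interior zone $s\ge Q$ from the wave zone $|s|<Q$. The interior zone carries little energy, uniformly in time. In the wave zone we show that $r^au_t$ converges as $r\to\infty$. At radius $r$ the Fresnel zone has angular width about $r^{-1/2}$. We denote by $P_r$ the average over spherical caps of this width. It depends on a zone constant $N$ and is defined in the appendix.

**Free waves.** Let $\mathcal H$ be the completion of $C_0^\infty\times C_0^\infty$ in the norm $E^{1/2}$. As $b$ is bounded and non-negative, the solution operator $\mathbb E(t)$ of (0.1) is an invertible contraction on $\mathcal H$. For $b=0$ we denote it by $\mathbb E_0(t)$.

We use the classical radiation field ([LP67], [Fri80]; see [Kat13] for all $n\ge2$). There is a unitary map $\mathcal R$ of $\mathcal H$ onto $L^2(\mathbb R\times S)$ such that the free wave $u^0$ with data $f$ satisfies
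$$
\big\|\partial u^0(t,\cdot)-(1,-\omega)\,r^{-a}(\mathcal Rf)(t-r,\omega)\big\|_{L^2(\mathbb R^n)}\to0,\qquad t\to\infty. \tag{1.1}
$$

### 1.1 The interior zone

Fix $R\ge1$. By (A2) there is $M\ge1$ with $rb\le M$ for $r\le t+R$. Put
$$
\sigma=\frac1{4M+1},\qquad \theta(s)=(1+R+s)^\sigma,\qquad\text{so that}\quad \frac{(\theta')^2}{|\theta''|}=\frac{\theta}{4M}.
$$
For $v$ supported in $r\le t+R$ and $\psi=r^av$ define
$$
\begin{aligned}
\mathcal E[v]&=\frac12\int\theta|\partial v|^2dx+\iint\theta'\Big(r|L\psi|^2+\frac{|\nabla_S\psi|^2+a^2\psi^2}{r}\Big)dr\,d\omega,\\
\mathcal D[v]&=\int\big(\theta bv_t^2+\theta'|\bar\nabla v|^2\big)dx+\iint r|\theta''|\,|L\psi|^2dr\,d\omega .
\end{aligned}
$$
Since $L\psi=r^a(Lv+av/r)$ and $a>0$,
$$
\mathcal E[v]\simeq\int\Big(\theta|\partial v|^2+\theta'r|\bar\nabla v|^2+\theta'\frac{v^2}r\Big)dx. \tag{1.2}
$$

The underlying multiplier combines the $r^p$ weight of M. Dafermos and I. Rodnianski [DR10] with a weight in $s$ as used by S. Alinhac [Ali01]. Such combinations occur in [MR23] and [LO24]. Here $\theta$ is increasing, and $\sigma$ is chosen so that a dissipation of any size absorbs its own error term.

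**Lemma 1.1.** *Assume (A1) and (A2). Let $v\in C(H^1)\cap C^1(L^2)$ be supported in $r\le t+R$ and solve $\Box v+bv_t=g\in L^2_{\rm loc}$ on a time interval. Then*
$$
\frac d{dt}\mathcal E[v]+\frac12\mathcal D[v]\le\int\theta\big(|gv_t|+rg^2\big)dx .
$$

*Proof.* Let $v$ first be any smooth function with this support. We have
$$
r^a\Box v=\underline LL\psi-r^{-2}\Delta_S\psi+a(a-1)r^{-2}\psi \tag{1.3}
$$
and $|L\psi|^2+a(a-1)r^{-2}\psi^2=r^{2a}|Lv|^2+L(a\psi^2/r)$. Using $Ls=0$ and $\underline Ls=2$ we obtain, up to a divergence on $S$,
$$
\begin{aligned}
2r\theta'L\psi\;r^a\Box v={}&\underline L\big(r\theta'|L\psi|^2\big)+L\Big(\theta'\,\frac{|\nabla_S\psi|^2+a^2\psi^2}r\Big)\\
&+\theta'r^{2a}|\bar\nabla v|^2+2r|\theta''||L\psi|^2 .
\end{aligned}
$$
Integrate in $r$ and $\omega$. The two boundary terms at $r=0$ vanish if $n\ge3$. If $n=2$ they are $\pm\theta'a^2v(t,0)^2$ and cancel. Adding the energy identity
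$$
\frac d{dt}\,\frac12\int\theta|\partial v|^2dx=\frac12\int\theta'|\bar\nabla v|^2dx+\int\theta v_t\Box v\,dx
$$
gives
$$
\frac d{dt}\mathcal E[v]+\frac12\int\theta'|\bar\nabla v|^2dx+2\iint r|\theta''||L\psi|^2=\int\theta v_t\Box v\,dx+\iint2r\theta'L\psi\;r^a\Box v .
$$
After integration in time this extends by mollification to the class in the lemma, because $\int v^2/r\,dx\lesssim\int r|\nabla v|^2dx$ for $n\ge2$. The last term is at most
$$
\iint r|\theta''||L\psi|^2+\frac1{4M}\int r\theta(\Box v)^2dx .
$$
It remains to insert $\Box v=g-bv_t$ and $r(\Box v)^2\le2Mbv_t^2+2rg^2$. ∎

Later we shall switch on the dissipation at a large time. Let $f$ be smooth data supported in $|x|<R$. For $T\in[0,\infty]$ let $u=u^{(T)}$ be the solution with data $f$ and coefficient $b^T=b\,\mathbf 1_{t>T}$. Thus $T=0$ gives (0.1) and $T=\infty$ gives the free wave. For these solutions $\mathcal D$ is formed with $b^T$.

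As $b$ is uniformly Lipschitz in $t$, we have $u\in\bigcap_{j\le2}C^j(H^{2-j})$ on either side of $t=T$. Since $u$ and $u_t$ do not jump, $u\in H^2_{\rm loc}$ in space-time.

**Lemma 1.2.** *Assume (A1)–(A3). Then, uniformly in $T$,*
$$
\sup_{t\ge0}\mathcal E[u]+\int_0^\infty\big(\mathcal D[u]+\mathcal D[u_t]\big)dt\le C .
$$
*In particular, the energy in the zone $s\ge Q$ is at most $CQ^{-\sigma}$ at all times.*

*Proof.* Lemma 1.1 with $g=0$ applies to $u$ for all $t$, and to $u_t$ for $t<T$. At time $T$ the function $u_{tt}$ jumps by $-bu_t$. Since $\int(\theta+r\theta')b^2u_t^2\,dx\lesssim\mathcal E[u]$, the quantity $\mathcal E[u_t](T+)$ is bounded uniformly in $T$.

For $t>T$ apply Lemma 1.1 to $u_t$ with $g=-b_tu_t$. By (A3), $rb\le M$ and $r\le t+R$, its right-hand side is at most
$$
\tfrac14\mathcal D[u_t]+C\mathcal D[u]+C(1+t)^{-1-\delta}\big(\mathcal E[u_t]+\mathcal E[u]\big).
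$$
Gronwall's inequality completes the proof. ∎

### 1.2 The wave zone

Fix $Q\ge R$, put $X=(-Q,Q)\times S$, and let $\|\cdot\|$ be the norm of $L^2(X)$. Constants may now depend on $Q$ and $f$, but not on $T$. We use the coordinates $(r,s,\omega)$, in which $L$ is the derivative with respect to $r$. Let
$$
\psi=r^au,\qquad G=\partial_s\psi=r^au_t,\qquad [h]_\rho^2=\int_\rho^\infty\big(r\|Lh\|^2+r^{-2}\|\nabla_Sh\|^2\big)dr .
$$
In the variable $y=r^{-1/2}$, the quantity $[h]^2$ is comparable to the Littlewood–Paley integral $\iint y|\nabla_{y,\omega}h|^2$, and Fresnel zones become non-tangential cones. Our argument is guided by this analogy with the local Fatou theorem [Ste70, Chapter VII].

Lemma 1.2 gives $[\psi]_Q+[G]_Q\le C$. The function $G(r-s,s,\omega)$ is $|x|^au_t$ at the time $t=r$, and for $r\ge2Q$
$$
\int_X|G(r,s,\omega)-G(r-s,s,\omega)|^2\,ds\,d\omega\le Q\int_{r-Q}^{r+Q}\|LG\|^2dr'\le\frac Cr. \tag{1.4}
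$$
Hence $\|G(r)\|\le C$. As $\psi$ vanishes at $s=-Q$, also $\|\psi(r)\|\le C$. Consequently
$$
\varepsilon(\rho)^2:=[\psi]_\rho^2+[G]_\rho^2+\int_\rho^\infty\!\!\int_X\big(b^TG^2+r^{-2}(\psi^2+G^2)\big),\qquad\rho\ge2Q, \tag{1.5}
$$
is bounded uniformly in $T$. For fixed $T$ it tends to zero as $\rho\to\infty$.

By (1.3) and $\underline L=2\partial_s-L$, the equation reads
$$
2LG=L^2\psi+r^{-2}\Delta_S\psi-b^TG-a(a-1)r^{-2}\psi .
$$
Let $\eta$ be a function whose derivative is Lipschitz and piecewise $C^1$. Let $\phi$ be bounded and locally Lipschitz in $(r,\omega)$, uniformly in $s$. Multiplication by $\phi\,\eta'(G)$ and integration by parts in $r$ and $\omega$ yield
$$
\begin{aligned}
\Big[\int_X\phi\,\big(2\eta(G)-\eta'(G)L\psi\big)\Big]_{r=\rho}^{r=\rho'}
=\int_\rho^{\rho'}\!\!\int_X\Big\{&2\eta(G)L\phi-\eta'(G)B(\phi,\psi)-\phi\,\eta''(G)B(G,\psi)\\
&-\phi\,\eta'(G)\big(b^TG+a(a-1)r^{-2}\psi\big)\Big\}.
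\end{aligned} \tag{1.6}
$$
Here $B(g,h)=Lg\,Lh+r^{-2}\nabla_Sg\cdot\nabla_Sh$, so that $\int_\rho^\infty\int_X|B(g,h)|\le[g]_\rho[h]_\rho$.

Put $\varepsilon_j=\varepsilon(2^j)$. By (1.5) we can choose radii $\rho_j\in[2^j,2^{j+1}]$ with
$$
\|L\psi(\rho_j)\|+\rho_j^{-1/2}\|\nabla_SG(\rho_j)\|\le C\varepsilon_j. \tag{1.7}
$$

**Lemma 1.3.** *The limit $F=\lim_{r\to\infty}G(r)$ exists in $L^2(X)$.*

*Proof.* Write $G_j=G(\rho_j)$.

**Step 1.** Suppose that $\eta(0)=\eta'(0)=0$ and $|\eta''|\le1$. Suppose that $\phi=\phi(s,\omega)$ satisfies $|\phi|\le1$ and $|\nabla_S\phi|\lesssim\rho_j^{1/2}$. We claim that, uniformly in $\eta$ and $\phi$,
$$
\Big|\int_X\phi\,\big(\eta(G_k)-\eta(G_j)\big)\Big|\le C\varepsilon_j,\qquad k>j. \tag{1.8}
$$
Apply (1.6) between $\rho_j$ and $\rho_k$, and note that $L\phi=0$ and $|\eta'(G)|\le|G|$. The boundary terms containing $L\psi$ are $O(\varepsilon_j)$ by (1.7). The last two terms on the right are $O(\varepsilon_j^2)$ by (1.5). The term with $B(\phi,\psi)$ is at most
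$$
C\rho_j^{1/2}\Big(\int_{\rho_j}^\infty r^{-2}\|G\|^2dr\Big)^{1/2}[\psi]_{\rho_j}\le C\varepsilon_j .
$$

**Step 2.** Take $\phi=1$ and $\eta(y)=\frac12(|y|-K)_+^2$. Then (1.8) gives, for every large $j$,
$$
\limsup_{K\to\infty}\,\sup_k\int_X(|G_k|-K)_+^2\le C\varepsilon_j .
$$
Hence the functions $G_k^2$ are uniformly integrable.

**Step 3.** Take $\eta(y)=\frac12y|y|$ and put $h_k=\eta(G_k)$. By Step 2 and the Dunford–Pettis theorem, a subsequence of $h_k$ converges weakly in $L^1(X)$ to some $h$.

By Lemma A.1(a), we may use $\phi=P_{\rho_j}\zeta$ in (1.8) whenever $|\zeta|\le1$. Letting $k\to\infty$ along the subsequence gives $\|P_{\rho_j}(h-h_j)\|_{L^1}\le C\varepsilon_j$. By Lemma A.1(b) and (1.7),
$$
\|P_{\rho_j}h_j-h_j\|_{L^1}\le C\rho_j^{-1/2}\|G_j\|\,\|\nabla_SG_j\|\le C\varepsilon_j,
$$
and $P_{\rho_j}h\to h$ in $L^1$. Thus the whole sequence $h_j$ converges to $h$ in $L^1$.

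Since $|y-y'|^2\le4|\eta(y)-\eta(y')|$, the sequence $G_j$ converges in $L^2$. Finally, $\|G(r)-G_j\|\le[G]_{2^j}\to0$ for $r\in[2^j,2^{j+1}]$. ∎

**Theorem 1.4.** *Assume (A1)–(A3). Then the strong limit*
$$
W_+=\operatorname*{s-lim}_{t\to\infty}\ \mathbb E_0(-t)\,\mathbb E(t)
$$
*exists on $\mathcal H$. Thus every solution of (0.1) with data $f\in\mathcal H$ is asymptotic in energy norm to the free wave with data $W_+f$, and $E(u;t)\to\|W_+f\|_{\mathcal H}^2$.*

*Proof.* Let $u=u^{(T)}$ be as above. Since $Q$ is arbitrary, Lemma 1.3 defines $F$ on $\mathbb R\times S$. By (1.4) and the energy inequality, $F\in L^2$. We claim that
$$
\big\|\partial u(t,\cdot)-(1,-\omega)\,r^{-a}F(t-r,\omega)\big\|_{L^2(\mathbb R^n)}\to0. \tag{1.9}
$$
In the wave zone the first component tends to zero by (1.4) and Lemma 1.3. The other components follow, because $\int_{|s|<Q}|\bar\nabla u|^2dx=O(1/t)$ by (1.2). The contribution of the interior zone is uniformly small for large $Q$, by Lemma 1.2.

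For $T=0$, (1.1) and (1.9) show that the limit exists for $f\in C_0^\infty\times C_0^\infty$ and equals $\mathcal R^{-1}F$. These data are dense, and the operators are contractions. ∎

## 2 Energy Decay

### 2.1 The criterion

Let $\Omega_b=\{\omega\in S:\tau(\omega)<\infty\}$, with $\tau$ as in (0.2).

**Theorem 2.1.** *Assume (A1)–(A3). Then*
$$
\overline{\mathcal RW_+\mathcal H}=L^2(\mathbb R\times\Omega_b).
$$
*In particular, the energy of every solution tends to zero if and only if $\Omega_b$ has measure zero. Otherwise the data of decaying solutions form a proper closed subspace of $\mathcal H$.*

Put $\beta(r,\omega)=b(r,r\omega)$ and $\bar\beta(r,\cdot)=P_r\beta(r,\cdot)$. Both are $O(1/r)$. Let
$$
\Omega(N)=\Big\{\omega:\int_1^\infty\bar\beta(r,\omega)\,dr<\infty\Big\},
$$
where $N$ is the zone constant of $P_r$. Writing (0.2) in polar coordinates shows that $\Omega(2)\subset\Omega_b\subset\Omega(1)$. It therefore suffices to prove the theorem with $\Omega=\Omega(N)$ in place of $\Omega_b$, for each $N>0$. This also shows that these sets agree up to null sets.

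We use the auxiliary functions
$$
w_\rho(r,\omega)=\exp\Big(-\int_\rho^r\bar\beta(r',\omega)\,dr'\Big),\qquad r\ge\rho\ge1 .
$$
The limit $w_\rho(\infty,\cdot)$ vanishes outside $\Omega$. On $\Omega$ it is positive and tends to $1$ as $\rho\to\infty$.

**Lemma 2.2.** *Uniformly in $\rho\ge1$,*
$$
\int_\rho^\infty\!\!\int_S\Big(r|\partial_rw_\rho|^2+r^{-2}|\nabla_Sw_\rho|^2+(\beta+\bar\beta)w_\rho^2\Big)d\omega\,dr\le C .
$$

*Proof.* Write $w=w_\rho$. From $\partial_rw=-\bar\beta w$ we get $\int_\rho^\infty\bar\beta w^2dr\le\frac12$ and $r|\partial_rw|^2\lesssim\bar\beta w^2$. Lemma A.1(a) gives $|\nabla_S\bar\beta|\lesssim\bar\beta^{1/2}$. As $w$ is non-increasing in $r$,
$$
|\nabla_Sw(r)|\lesssim w(r)\int_\rho^r\bar\beta^{1/2}dr'\le\int_\rho^r\bar\beta^{1/2}w\,dr' .
$$
Hardy's inequality now yields $\int_\rho^\infty r^{-2}|\nabla_Sw|^2dr\lesssim\int_\rho^\infty\bar\beta w^2dr$. The term $\beta w^2$ is then bounded by Lemma A.1(c). ∎

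*Proof of Theorem 2.1.*

**Step 1. Comparison of $b$ and $\bar\beta$.** By (A3) and Gronwall's inequality,
$$
b\lesssim\beta+r^{-1-\delta},\qquad \beta\lesssim b+r^{-1-\delta}\qquad\text{for }|s|<Q,\ r\ge2Q.
$$
The first inequality and Lemma 2.2 give
$$
\int_\rho^\infty\!\!\int_Xb\,w_\rho^2\le C,\qquad\rho\ge2Q. \tag{2.1}
$$
The second, Lemma A.1(c) and (1.5) give, uniformly in $T<\infty$,
$$
\int_{\max(2Q,\,T-Q)}^\infty\int_X\bar\beta\,G^2\le C. \tag{2.2}
$$
Here we used that $b^T=b$ for $r>T+Q$. On the interval $|r-T|\le Q$ the bound $\|G(r)\|\le C$ suffices.

**Step 2. No energy escapes outside $\Omega$.** Let $T=0$. In (1.6) choose
$$
\eta(y)=\sqrt{1+y^2}-1,\qquad\phi=1-w_\rho,\qquad\rho'=\rho_k\to\infty .
$$
Then $0\le2\eta\le y^2$, $|\eta'|\le\min(1,|y|)$ and $|\eta''|\le1$. Moreover $0\le L\phi\le\bar\beta$, and $\phi$ vanishes at $r=\rho$. By Lemma 1.3 and (1.7),
$$
2\int_X\big(1-w_\rho(\infty,\omega)\big)\,\eta(F)\le\int_\rho^\infty\!\!\int_X\bar\beta G^2+[w_\rho]_\rho[\psi]_\rho+C\varepsilon(\rho)^2 .
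$$
By (2.2) and Lemma 2.2, the right-hand side tends to zero as $\rho\to\infty$. The left-hand side is at least the integral of $2\eta(F)$ over $(-Q,Q)\times(S\setminus\Omega)$. Hence $F$ vanishes there. Since $Q$ is arbitrary and the data are dense, $\mathcal RW_+\mathcal H\subset L^2(\mathbb R\times\Omega)$.

**Step 3. A late dissipation does not affect $\Omega$.** Let $F^T$ be the limit belonging to $u^{(T)}$. By (1.9), $F^\infty=\mathcal Rf$, and for finite $T$
$$
F^T=\mathcal RW_+\,\mathbb E(T)^{-1}\mathbb E_0(T)f,\qquad\|F^T\|_{L^2}\le\|f\|_{\mathcal H}.
$$
Let $\zeta\in C_0^\infty(X)$ and $\rho\ge2Q$. We claim that
$$
\int_X\zeta\,w_\rho(\infty,\omega)\,(F^T-F^\infty)\to0 \tag{2.3}
$$
along the sequence $T=\rho_j+Q$, where $\rho_j$ are the radii (1.7) of the free wave.

Apply (1.6) to $u^{(T)}$ with $\eta(y)=y$ and $\phi=\zeta w_\rho$. Take the lower limit $r=T-Q$, and let the upper limit tend to infinity through the radii (1.7) of $u^{(T)}$. For $r\le T-Q$ and $|s|<Q$ the solution $u^{(T)}$ is the free wave. Hence the left-hand side of (1.6) equals twice the integral in (2.3), up to an error $o(1)$ as $T\to\infty$.

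With integrals taken over $r>T-Q$, the right-hand side is bounded by a constant times
$$
\Big(\iint\bar\beta w_\rho^2\iint\bar\beta G^2\Big)^{1/2}+[\phi]_{T-Q}[\psi]_{T-Q}+\Big(\iint bw_\rho^2\iint b^TG^2\Big)^{1/2}+\frac1T .
$$
In each product the first factor is the tail of a convergent integral which does not depend on $T$, by Lemma 2.2 and (2.1). The second factor is bounded uniformly in $T$, by (1.5) and (2.2). This proves (2.3).

**Step 4. Density.** Let $H\in L^2(\mathbb R\times\Omega)$ be orthogonal to the range of $\mathcal RW_+$. Given $\epsilon>0$, choose $\zeta$ and $Q$, and then $\rho$, such that $\|H-\zeta w_\rho(\infty,\cdot)\|_{L^2}<\epsilon$. Since
$$
\langle\mathcal Rf,H\rangle=\langle F^\infty-F^T,H\rangle,
$$
(2.3) gives $|\langle\mathcal Rf,H\rangle|\le2\epsilon\|f\|_{\mathcal H}$. So $H$ is orthogonal to $\mathcal Rf$ for all $f\in C_0^\infty\times C_0^\infty$, and therefore $H=0$. ∎

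**Corollary 2.3.** *Let $b$ and $\tilde b$ satisfy (A1)–(A3).*

1. *If $b\le C\tilde b$ and all solutions decay for $b$, then all solutions decay for $\tilde b$.*
2. *If $\int_0^\infty b(t,t\omega)\,dt=\infty$ for almost every $\omega$, then all solutions decay.*

*Proof.* The first statement follows from $\Omega_{\tilde b}\subset\Omega_b$. For the second, Lemma 2.2 gives $\int_Sw_1(\infty,\omega)^2\int_1^\infty\beta\,dr\,d\omega<\infty$. So the ray integral is finite almost everywhere on $\Omega$. ∎

**Example 2.1.** If $b$ is radial in $x$, the criterion reads $\int^\infty b(t,t\omega)\,dt=\infty$. If $b=\mu(\omega)/(1+r)$ with a Hölder continuous $\mu\ge0$, then $\Omega_b=\{\mu=0\}$.

**Example 2.2.** *All solutions may decay although almost every ray eventually avoids the dissipation.* Let $R_m=\exp((3/2)^m)$ and $d_m=\frac14R_m^{-3/4}=\frac14R_{m+1}^{-1/2}$ for $m\ge2$. Let $U_m$ be the union of the caps of radius $d_m/m^2$ centred at the points of a maximal $d_m$-separated subset of $S$. Put
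$$
b(x)=\frac{\mathbf 1_{U_m}(\omega)}{r\sqrt{\log r}}\quad\text{for }R_m\le r<R_{m+1},\qquad b=0\quad\text{for }r<R_2 .
$$
In the $m$-th shell every Fresnel cap has radius at least $4d_m$, so $U_m$ fills a fraction $\gtrsim m^{-2(n-1)}$ of it. Hence $\tau(\omega)\gtrsim\sum m^{-2(n-1)}(3/2)^{m/2}=\infty$ for every $\omega$, and all solutions decay.

On the other hand, the half-line $x_0+\mathbb R_+\omega$ meets $\{b>0\}$ in the $m$-th shell only if $\operatorname{dist}(\omega,U_m)\lesssim|x_0|/R_m$. For large $m$ these directions have measure $O(m^{-2(n-1)})$. By the Borel–Cantelli lemma, for every $x_0$ and almost every $\omega$ the half-line meets $\{b>0\}$ in a bounded set.

### 2.2 Modified scattering

For smooth coefficients below scaling, Lemma 1.1 also gives the decay factor in each direction. We assume

- **(A4)** $b$ is $C^2$ in the region $t\ge1$, $t/2\le r\le2t$, with $|\partial_{t,x}^\alpha b|\lesssim t^{-1-|\alpha|}$ for $|\alpha|\le2$, and $t\sup_\omega b(t,t\omega)\to0$.

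Define
$$
\lambda(t,\omega)=\exp\Big(\frac12\int_1^tb(t',t'\omega)\,dt'\Big).
$$

**Theorem 2.4.** *Assume (A1), (A2) and (A4). For every solution of (0.1) with compactly supported data in $H^1\times L^2$ there are a free wave $\tilde u$ and $\kappa>0$ such that*
$$
\big\|\lambda(t,x/|x|)\,\partial u(t,x)-\partial\tilde u(t,x)\big\|_{L^2(\mathbb R^n)}=O(t^{-\kappa}).
$$
*The data of the free waves obtained in this way are dense in $\mathcal H$.*

*Proof.* Let $\chi=\chi_0(r/t)$, where $\chi_0\in C_0^\infty(\frac12,2)$ equals one near $1$. For $v=\chi\lambda u$ and $t\ge2$,
$$
\Box v=\chi\lambda\big(b(t,t\omega)-b\big)u_t-2\chi\nabla\lambda\cdot\nabla u+2\lambda(\chi_tu_t-\nabla\chi\cdot\nabla u)+u\,\Box(\chi\lambda).
$$
On the support of $\chi$, (A4) gives $|\partial^\alpha\lambda|\lesssim t^{\epsilon-|\alpha|}$ for $|\alpha|\le2$ and every $\epsilon>0$. There we also have $|b(t,t\omega)-b|+|\partial\chi|\lesssim|s|/t^2$, and $\nabla\lambda$ is orthogonal to $\omega$. Thus
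$$
|\Box v|\lesssim t^{\epsilon-1}Y,\qquad|\partial v-\lambda\partial u|\lesssim t^\epsilon Y,\qquad Y=\frac{|s|}t|\partial u|+\mathbf 1_{r\ge t/2}\Big(|\bar\nabla u|+\frac{|u|}t\Big).
$$
By (1.2), $\|Y\|_{L^2}^2\lesssim t^{-\sigma}\mathcal E[u]$, and $\mathcal E[u]$ is non-increasing by Lemma 1.1. With $\epsilon=\sigma/4$, Duhamel's formula gives the first statement with $\kappa=\sigma/4$.

Now let $u^0$ be a free wave with smooth data supported in $|x|<R$. Let $u$ be the solution of the dissipative equation whose Cauchy data at time $T$ are those of $\chi\lambda^{-1}u^0$. Its data at time zero are compactly supported, and for $t\ge T$ it is supported in $r\le t+R$.

Since $|\partial(\chi\lambda^{-1})|\lesssim t^{-1}\log t$, (1.2) and Lemma 1.1 give $\mathcal E[u]\lesssim\log^2T$ for $t\ge T$. At time $T$ the data of $v$ are those of $\chi^2u^0$, which differ from those of $u^0$ by $O(T^{-\sigma/2})$. Hence $\tilde u-u^0$ has energy norm $O(T^{-\sigma/4}\log T)$. This proves density. ∎

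## 3 Sharpness

We show that (A2) cannot be relaxed by more than a squared logarithm. Write $x=(\ell,y)\in\mathbb R\times\mathbb R^{n-1}$ and $z=y/\sqrt\ell$, and consider the curved channel
$$
\Gamma=\{x:\ \ell>1,\ \ 1<z_j<2\ \text{ for }j=1,\dots,n-1\}.
$$
Every half-line meets $\Gamma$ in a bounded set. Let
$$
b(x)=\frac{\mu(|x|)}{1+|x|}\,\mathbf 1_{\mathbb R^n\setminus\Gamma}(x),\qquad\mu\ge1. \tag{3.1}
$$
The integral of $b$ along every half-line diverges. Also $\tau(\omega)=\infty$ for every $\omega$. Indeed, the Fresnel zone of $\omega\ne e_1$ meets $\Gamma$ in a bounded set, and the half $y_1<0$ of the zone of $e_1$ misses $\Gamma$.

**Theorem 3.1.** *Let $\mu(r)=\log^p(e+r)$ with $p>2$, or $\mu(r)=(1+r)^\gamma$ with $0<\gamma\le1$. Then (0.1) with the coefficient (3.1) has a finite energy solution which is not asymptotic to any free wave. In particular, its energy does not tend to zero.*

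*Proof.* It suffices to find a complex-valued solution with this property.

**Step 1. Guided modes.** For $k\in[1,2]$ let $\varphi_k$ be the positive, $L^2$-normalised first Dirichlet eigenfunction of
$$
-\varphi''-\tfrac14k^2z^2\varphi=\nu(k)\varphi\quad\text{on }(1,2).
$$
Extend it to $\mathbb R$ as a solution of this equation. Both $\varphi_k$ and $\nu(k)$ depend smoothly on $k$. Direct differentiation shows that
$$
A_k(\ell,y)=\ell^{-a/2-ia\nu(k)/k}\,e^{ik|z|^2/4}\prod_j\varphi_k(z_j)
$$
solves $(2ik\partial_\ell+\Delta_y)A_k=0$. The integral of $|A_k|^2$ over each cross-section of $\Gamma$ is $1$.

Put $h(\ell)=\mu(\ell)^{-1/2}$. For $\ell\ge2$ we have $\ell^{-1/2}\lesssim h\le1$ and $|h^{(j)}|\lesssim h\ell^{-j}$, and
$$
\int_2^\infty\frac{h(\ell)}\ell\,d\ell<\infty. \tag{3.2}
$$
Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. With $0\ne g\in C_0^\infty(1,2)$ define
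$$
\Theta=\prod_j\vartheta\Big(\frac{z_j-1}h\Big)\vartheta\Big(\frac{2-z_j}h\Big),\qquad V_k=\vartheta(\ell-3)\,\Theta A_k,
$$
$$
v(t,x)=\int g(k)\,e^{ik(\ell-t)}V_k(x)\,dk .
$$
The function $v(t,\cdot)$ is supported in $\Pi=\{\ell\ge2,\ z\in[0,3]^{n-1}\}$. Integration by parts in $k$ gives, for every $m$,
$$
|v|+|\partial v|\le C_m\,\ell^{-a/2}\big(1+|\ell-t|/\log\ell\big)^{-m}. \tag{3.3}
$$
In particular $v$ has finite energy.

By Plancherel's theorem, $\iint|v_t|^2dy\,dt\ge2\pi\int|g|^2dk$ for each $\ell\ge3$. Integrate this over $\ell\in[2K,3K]$. By (3.3) the times outside $[K,4K]$ contribute $o(1)$ as $K\to\infty$. Hence
$$
c_0:=\limsup_{t\to\infty}E(v;t)^{1/2}>0 .
$$

**Step 2. The error.** We have
$$
\Box v=-\int g\,e^{ik(\ell-t)}\big(2ik\partial_\ell+\Delta_y+\partial_\ell^2\big)V_k\,dk .
$$
Write $(2ik\partial_\ell+\Delta_y+\partial_\ell^2)V_k=p_k+q_k$, where $p_k$ collects the terms in which a derivative falls on $\Theta$.

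The functions $p_k$ and $bV_k$ vanish outside the layer $\Sigma=\{\ell\ge2\}\cap\operatorname{supp}\Theta\setminus\Gamma$, whose cross-sections have measure $O(h\ell^a)$. Since $\varphi_k(1)=\varphi_k(2)=0$, in $\Sigma$ we have
$$
|A_k|\lesssim h\ell^{-a/2},\qquad\ell^{1/2}|\nabla_yA_k|+\ell|\partial_\ell A_k|\lesssim\ell^{-a/2},\qquad b\simeq\frac1{h^2\ell}.
$$
Moreover $|\nabla_y^j\Theta|\lesssim(h\sqrt\ell)^{-j}$ and $|\partial_\ell^j\Theta|\lesssim(h\ell)^{-j}$. Thus $|p_k|\lesssim\ell^{-a/2}/(h\ell)$, and by (3.2)
$$
\int_\Sigma\Big(\frac{|p_k|^2}b+b|V_k|^2\Big)dx\lesssim\int_2^\infty\frac h\ell\,d\ell<\infty .
$$

For $\ell\ge3$ we have $q_k=\Theta\,\partial_\ell^2A_k=O(\ell^{-2-a/2})$. So $e^{ik\ell}q_k$ and its $k$-derivative are $O(\ell^{-1-a/2})$ on $\Pi$, and hence bounded in $L^2(\mathbb R^n)$. Plancherel's theorem in $t$ now gives
$$
\Box v+bv_t=\sqrt b\,f_1+f_2,\qquad f_1,\ (1+|t|)f_2\in L^2(\mathbb R^{1+n}).
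$$
In particular $f_2\in L^1(\mathbb R;L^2)$.

**Step 3. The exact solution.** Let $u$ solve the dissipative equation with the same Cauchy data as $v$ at time $T$. As in A. Haraux's comparison argument [Har89], the dissipation absorbs $f_1$:
$$
\frac d{dt}E(u-v;t)\le\tfrac14\|f_1\|_{L^2}^2+\|f_2\|_{L^2}\sqrt{2E(u-v;t)} .
$$
Thus $e_T:=\sup_{t\ge T}E(u-v;t)^{1/2}\to0$ as $T\to\infty$. Fix $T$ with $2e_T<c_0$. Then
$$
\lim_{t\to\infty}E(u;t)^{1/2}\ge c_0-e_T>e_T .
$$
The energy of $u$ outside $\Pi$ is at most $e_T^2$, so a positive amount stays in $\Pi$. For a free wave the energy in $\Pi$ tends to zero, by (1.1) and dominated convergence. Hence $u$ is not asymptotic to a free wave. ∎

**Interpretation of the result.** If $\mu$ in (3.1) is a constant, however large, every solution decays by Theorem 2.1. The larger coefficients of Theorem 3.1, which include $b=\mathbf 1_{\mathbb R^n\setminus\Gamma}$, let energy escape. Thus Theorems 1.4 and 2.1 and both parts of Corollary 2.3 fail above scaling, and adding dissipation can destroy decay.

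The reason is that a strong absorber reflects grazing waves almost without loss. This effect is known in optics from hollow waveguides [MS64]. Additional scattering channels for self-adjoint long-range potentials were found by D. Yafaev [Yaf97].

We have not decided what happens between (A2) and the size $|x|^{-1}\log^2|x|$, nor whether (A3) can be omitted.

## A Appendix: Averages over spherical caps

Fix $N>0$. For $r\ge1$ let
$$
P_rh(\omega)=\int_Sk_r(\omega,\omega')h(\omega')\,d\omega',\qquad k_r(\omega,\omega')=c_r\Big(1-\frac{r(1-\omega\cdot\omega')}N\Big)_+^2,
$$
where $c_r\simeq r^a$ is chosen so that $P_r1=1$. The kernel is symmetric and non-negative, so $P_r$ is a contraction on every $L^p(S)$. On functions of $(s,\omega)$ it acts in $\omega$.

**Lemma A.1.**

*(a)* $|\nabla_SP_rh|^2\lesssim r\,\|h\|_\infty\,P_r|h|$.

*(b)* $\|P_rh-h\|_{L^1}\lesssim r^{-1/2}\|\nabla_Sh\|_{L^1}$, *and $P_r\to I$ strongly on $L^1$.*

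*(c) If $0\le\beta\lesssim1/r$, then each of the integrals $\int_S\beta h^2$ and $\int_S(P_r\beta)h^2$ is at most twice the other plus $Cr^{-2}\int_S|\nabla_Sh|^2$.*

*Proof.* On the support of $k_r$ we have $|\nabla_\omega(\omega\cdot\omega')|\le|\omega-\omega'|\le\sqrt{2N/r}$. Hence $|\nabla_\omega k_r|^2\lesssim rc_rk_r$. The support in $\omega'$ has measure $O(1/c_r)$, so (a) follows from the Cauchy–Schwarz inequality.

Integrating $\nabla_Sh$ along the arc from $\omega$ to $\omega'$ and using rotation invariance gives
$$
\iint k_r(\omega,\omega')\,|h(\omega)-h(\omega')|^p\,d\omega\,d\omega'\lesssim r^{-p/2}\int_S|\nabla_Sh|^p,\qquad p=1,2 .
$$
The case $p=1$ and density prove (b). For (c), integrate $h(\omega)^2\le2h(\omega')^2+2|h(\omega)-h(\omega')|^2$ against $k_r\beta(\omega')$ and against $k_r\beta(\omega)$, and use the case $p=2$. ∎
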